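\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the branching formula at thresholds for the discrete Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Ito and Jensen showed that, at each threshold, the branching part of the resolvent kernel
of the discrete Laplacian on $\mathbb Z^d$ is an elementary function times a sum of
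Lauricella hypergeometric functions.
We give a short proof of their theorem, including the analyticity of the remainder
on the whole disk reaching the neighboring thresholds.
One deformation of contours reduces the kernel to integrals over a simplex,
and Dirichlet's formula turns these into Cauchy integrals of the Lauricella functions.
The same argument covers the embedded thresholds and the end points of the spectrum.
\end{abstract}

\section{Introduction}

Let $d\ge1$, and let $H_0=-\triangle$ be the non-negative discrete Laplacian on $\ell^2(\mathbb Z^d)$:
\begin{equation*}
(H_0u)[n]=\sum_{m\in\mathbb Z^d,\ |m-n|=1}\bigl(u[n]-u[m]\bigr).
\end{equation*}
For $z\in\mathbb C\setminus[0,4d]$ the resolvent $(H_0-z)^{-1}$ acts by convolution with
\begin{equation}\label{kernel}
k(z,n)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\frac{\ee^{\ii n\theta}}{\Theta(\theta)-z}\,\dd\theta;
\quad
\Theta(\theta)=\sum_{j=1}^d(2-2\cos\theta_j).
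\end{equation}
This kernel branches at the \emph{thresholds} $4q$, $q=0,\dots,d$, the critical values of $\Theta$.
The main theorem of Ito and Jensen \cite[Theorem~2.1]{IJ19} expresses the branching part,
for all $d$, $q$ and $n$, by the Lauricella function of type $B$,
and asserts that the remainder is analytic for $|z-4q|<4$.
Our aim is to prove this theorem in a simpler way.

The proof in \cite{IJ19} cuts out real neighborhoods of the critical points,
and follows a computation made for an ultra-hyperbolic model operator.
That computation has two elliptic and three hyperbolic cases,
and the last of them uses the inversion formula for the dilogarithm.
One also needs to know that the integral over the rest of the torus
continues analytically to the whole disk, although its denominator can vanish there.

We deform first and localize afterwards.
We take the energies $\lambda_j=2-2\cos\theta_j$ as variables, and push each interval $[0,4]$
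down onto the other three sides of a rectangle of depth $r<4$.
The imaginary parts of the $\lambda_j$ then have a common sign and cannot cancel.
As a result, the part of the new contour where the total energy is within $r$ of $4q$
consists exactly of one simplex for each critical point of energy $4q$.
On the rest of the contour the denominator has no zero for $|z-4q|<r$.
The simplex is the same for all critical points, and the signature only affects
some signs and a factor $\ii^q$.
The parity of $d$ matters only in a final integral in one variable.
Besides elementary complex analysis we use two classical formulas,
\eqref{gauss} and \eqref{dirichlet} below.
The auxiliary result on the model operator \cite[Theorem~2.2]{IJ19} is not needed,
and we do not reprove it.

The theorem is stated in Section~\ref{sec:result} and proved in Section~\ref{sec:proofs}.
We close this section with related work and the origins of the ingredients.

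Expansions at thresholds were obtained by Komech, Kopylova and Vainberg \cite{KKV} for $d=2$,
and by Kopylova \cite{Kopylova} for $d=3$.
Joyce \cite{Joyce} studied the case $n=0$ at the edge of the spectrum in general dimension.
After \cite{IJ19}, Ito and Jensen \cite{IJ21} computed also the analytic parts for $d\le2$
by hypergeometric transformation formulas.
For $d=3$, Chen, Huang and Yao \cite{CHY} recently computed
the branching coefficients at $0$ and the leading one at $4$,
in the course of a study of perturbed resolvents.
We know of no earlier proof for all $d$, $q$ and $n$ other than that of \cite{IJ19}.

The work closest to ours in method is that of Loh \cite{Loh11,Loh12} on the numerical evaluation of \eqref{kernel}.
He writes the kernel as a time integral of a product of $d$ Bessel functions,
splits each factor into two Hankel functions, and rotates the path of integration in each of the $2^d$ terms.
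The two vertical sides of our rectangle are a truncated counterpart of this splitting in the energy variable.
Those papers do not compute the branching parts.
More generally, our simplices are pieces of the steepest descent contours, or Lefschetz thimbles,
of $\Theta$, see \cite{Pham},
and building such contours from those of the summands of a separated function
is the idea behind the Sebastiani--Thom theorem \cite{ST}.
No result of these theories is used below.
The use of \eqref{gauss} to expand the one-dimensional factors is taken from \cite{IJ19}.
Lemma~\ref{lem:cauchy} is an instance of the well-known behavior of a Cauchy integral
at an end of its contour \cite[Chapter~4]{Muskhelishvili}, and we include its proof.

\section{Setting and result}\label{sec:result}

We write $\Delta(r)=\{w\in\mathbb C;\ |w|<r\}$, $\mathbb C_+=\{w\in\mathbb C;\ \Im w>0\}$
and $\mathbb Z_+=\{0,1,\dots\}$, and let $|\alpha|=\alpha_1+\dots+\alpha_d$ for $\alpha\in\mathbb Z_+^d$.
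Powers and logarithms always have their principal values.
On $\mathbb C_+$ these agree with the branches used in \cite{IJ19}.

With $(a)_l=a(a+1)\cdots(a+l-1)$ and $(a)_0=1$, the \emph{Lauricella function of type $B$} is the series
\begin{equation*}
F_B^{(d)}(a,b;c;x_1,\dots,x_d)
=\sum_{\alpha\in\mathbb Z_+^d}\frac1{(c)_{|\alpha|}}
\prod_{j=1}^d\frac{(a_j)_{\alpha_j}(b_j)_{\alpha_j}}{\alpha_j!}\,x_j^{\alpha_j},
\quad a,b\in\mathbb C^d.
\end{equation*}
For $d=1$ it is the Gauss series $F(a,b;c;x)$, which converges absolutely for $|x|<1$.

The critical points of $\Theta$ are $\pi\sigma$ with $\sigma\in\{0,1\}^d$, modulo $2\pi$,
and $\Theta(\pi\sigma)=4|\sigma|$. To each of them we attach the function
\begin{equation}\label{E}
E_\sigma(w,n)=\frac{\ii^{|\sigma|}(-1)^{\sigma n}}{2^d\pi^{d/2}\Gamma(d/2)}
F_B^{(d)}\Bigl(\tfrac12-n,\tfrac12+n;\tfrac d2;(-1)^{\sigma_1}\tfrac w4,\dots,(-1)^{\sigma_d}\tfrac w4\Bigr),
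\end{equation}
where $\sigma n=\sum_j\sigma_jn_j$, and $\frac12\pm n$ is taken componentwise.
Since $(d/2)_{|\alpha|}\ge\prod_j(1/2)_{\alpha_j}$, the terms of this series are dominated in modulus
by those of a product of $d$ Gauss series.
It therefore converges absolutely and locally uniformly for $w\in\Delta(4)$.
The $E_\sigma$ with $|\sigma|=q$ are the functions denoted by $E^{(1)},\dots,E^{(L)}$ in \cite{IJ19}.

\begin{theorem}[Ito--Jensen]\label{thm}
Let $d\ge1$ and $q\in\{0,\dots,d\}$, and put
\begin{equation*}
B_d(w)=
\begin{cases}
\ii\pi(\sqrt w)^{d-2}&\text{for odd }d,\\
-(\sqrt w)^{d-2}\log w&\text{for even }d.
\end{cases}
\end{equation*}
For every $n\in\mathbb Z^d$ there is an analytic function $\chi({}\cdot{},n)$ on $\Delta(4)$ with
\begin{equation}\label{main}
k(w+4q,n)=B_d(w)\sum_{\sigma\in\{0,1\}^d,\ |\sigma|=q}E_\sigma(w,n)+\chi(w,n)
\end{equation}
for all $w\in\Delta(4)\cap\mathbb C_+$.
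\end{theorem}

\begin{remarks*}
\begin{enumerate}
\item
The condition $w\in\mathbb C_+$ is implicit in \cite[Theorem~2.1]{IJ19},
and explicit in the result for the model operator there.
It cannot be dropped in general. For even $d$ and $q=0$, for example,
the kernel is analytic across $(-4,0)$, while $\log w$ jumps.
The formula for the lower half-disk follows from $k(\bar z,n)=\overline{k(z,n)}$.
\item
Our normalization is that of the definition of $E^{(1)}$ by $F_B^{(d)}$ in \cite{IJ19}.
In the series with gamma functions that follows this definition in the arXiv version,
$\pi^{d/2+1}$ should read $\pi^{3d/2}$.
\item
For $d=3$ and $q=1$ the coefficient of $\sqrt w$ in \eqref{main} is
$-(4\pi)^{-1}\sum_{j=1}^3(-1)^{n_j}$, in agreement with \cite[Section~2.1]{CHY}.
\end{enumerate}
\end{remarks*}

\section{Proofs}\label{sec:proofs}

Throughout this section we fix $q$, $n$ and a number $r\in(0,4)$.
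For functions of $w\in\Delta(r)\cap\mathbb C_+$ we write
$f(w)\equiv g(w)$ if $f-g$ extends analytically to $\Delta(r)$.

\subsection{Deformation of contours}

For $m\in\mathbb Z$ let $T_m$ be the Chebyshev polynomial defined by $T_m(\cos\theta)=\cos m\theta$, and set
\begin{equation*}
\rho_m(\lambda)=\frac{T_m(1-\lambda/2)}{\pi\lambda^{1/2}(4-\lambda)^{1/2}}.
\end{equation*}
This function is analytic on $\mathbb C\setminus((-\infty,0]\cup[4,\infty))$.
As $\Theta$ is even in each variable, we may replace $\ee^{\ii n\theta}$ in \eqref{kernel}
by $2^d\prod_j\cos n_j\theta_j$ and integrate over $[0,\pi]^d$.
The substitution $\lambda_j=2-2\cos\theta_j$, for which
$\dd\lambda_j=\lambda_j^{1/2}(4-\lambda_j)^{1/2}\,\dd\theta_j$, then gives
\begin{equation}\label{energy}
k(w+4q,n)=\int_{[0,4]^d}\frac{\prod_{j=1}^d\rho_{n_j}(\lambda_j)}{\Phi(\lambda)-w}\,\dd\lambda;
\quad
\Phi(\lambda)=\lambda_1+\dots+\lambda_d-4q.
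\end{equation}
We compare this with integrals over the simplex
\begin{equation*}
S=\bigl\{\mu=-\ii s;\ s\in[0,\infty)^d,\ s_1+\dots+s_d<r\bigr\},
\quad \dd\mu=(-\ii)^d\,\dd s,
\end{equation*}
namely, for $\sigma\in\{0,1\}^d$ and $w\in\mathbb C_+$,
\begin{equation}\label{I}
I_\sigma(w)=\int_S
\frac{\prod_{j=1}^d\bigl[(-1)^{\sigma_j}\rho_{n_j}(4\sigma_j+\mu_j)\bigr]}{\mu_1+\dots+\mu_d-w}\,\dd\mu.
\end{equation}

\begin{proposition}\label{prop:deform}
One has $k(w+4q,n)\equiv\sum_{|\sigma|=q}I_\sigma(w)$.
\end{proposition}

\begin{proof}
Let $C$ be the polygonal path
\begin{equation*}
0\ \longrightarrow\ -\ii r\ \longrightarrow\ 4-\ii r\ \longrightarrow\ 4.
\end{equation*}
As long as all the $\lambda_j$ lie in the closed lower half-plane, we have $|\Phi(\lambda)-w|\ge\Im w>0$.
By Cauchy's theorem, applied to one variable at a time, we can thus replace $[0,4]^d$ by $C^d$ in \eqref{energy}.
The singularities of $\rho_m$ at $0$ and $4$ do no harm, since they are integrable
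and arcs of radius $\delta$ around them contribute $O(\delta^{1/2})$.

The numerator in \eqref{energy} is absolutely integrable on $C^d$.
Hence the integral over the part of $C^d$ where $|\Phi|\ge r$ is analytic in $w\in\Delta(r)$.
We claim that the other part is the disjoint union
\begin{equation}\label{simplices}
\bigl\{\lambda\in C^d;\ |\Phi(\lambda)|<r\bigr\}=\bigcup_{|\sigma|=q}(4\sigma+S).
\end{equation}
Indeed, let $\lambda\in C^d$ and $|\Phi(\lambda)|<r$. Since $\Im\lambda_j\le0$ for all $j$,
\begin{equation*}
|\Im\lambda_1|+\dots+|\Im\lambda_d|=|\Im\Phi(\lambda)|<r.
\end{equation*}
So no $\lambda_j$ lies on the horizontal side of $C$, and $\lambda=4\sigma+\mu$
with unique $\sigma\in\{0,1\}^d$ and $\mu\in S$.
Moreover $\Re\Phi(\lambda)=4(|\sigma|-q)$ has modulus less than $4$, which forces $|\sigma|=q$.
Conversely, if $|\sigma|=q$ and $\mu\in S$, then $4\sigma+\mu\in C^d$,
and $\Phi(4\sigma+\mu)=\mu_1+\dots+\mu_d$ has modulus less than $r$. This proves \eqref{simplices}.

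The integral over $4\sigma+S$ equals $I_\sigma(w)$,
where the factors $(-1)^{\sigma_j}$ account for the upward orientation of the right side of $C$.
\end{proof}

\subsection{Integration over the simplex}

We first expand the factors in the numerator of \eqref{I}.

\begin{lemma}\label{lem:series}
Let $m\in\mathbb Z$ and $\epsilon\in\{0,1\}$. For $\mu\in\Delta(4)$ with $\Im\mu<0$ one has
\begin{equation}\label{series}
(-1)^\epsilon\rho_m(4\epsilon+\mu)=\sum_{l=0}^\infty c_{\epsilon,l}(m)\frac{\mu^{l-1/2}}{\Gamma(l+1/2)},
\end{equation}
where
\begin{equation*}
c_{\epsilon,l}(m)=\frac{\ii^\epsilon(-1)^{\epsilon(m+l)}}{2\sqrt\pi}\,
\frac{(1/2-m)_l(1/2+m)_l}{4^l\,l!}.
\end{equation*}
\end{lemma}

\begin{proof}
We use the classical identity \cite[(15.4.14)]{NIST}: for $\theta$ near $0$
\begin{equation}\label{gauss}
\frac{\cos m\theta}{\cos(\theta/2)}=F\bigl(\tfrac12-m,\tfrac12+m;\tfrac12;\sin^2(\theta/2)\bigr).
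\end{equation}
With $\mu=4\sin^2(\theta/2)$ it reads
\begin{equation*}
\rho_m(\mu)=\frac{\mu^{-1/2}}{2\pi}F\bigl(\tfrac12-m,\tfrac12+m;\tfrac12;\tfrac\mu4\bigr)
\end{equation*}
for small $\mu>0$, and this extends analytically to $\mu\in\Delta(4)\setminus(-4,0]$.
Since $(1/2)_l=\Gamma(l+1/2)/\sqrt\pi$, we obtain \eqref{series} for $\epsilon=0$ on the whole slit disk.
The case $\epsilon=1$ follows by evaluating it at $-\mu$, because for $\Im\mu<0$
\begin{equation*}
\rho_m(4+\mu)=(-1)^m\rho_m(-\mu),\quad
(-\mu)^{l-1/2}=-\ii(-1)^l\mu^{l-1/2}.\qedhere
\end{equation*}
\end{proof}

Next we recall Dirichlet's formula, an iterated beta integral \cite[\S12.5]{WW}.
If $a_1,\dots,a_d>0$ have sum $a$, and $g$ is continuous on the segment from $0$ to $-\ii r$, then
\begin{equation}\label{dirichlet}
\int_Sg(\mu_1+\dots+\mu_d)\prod_{j=1}^d\frac{\mu_j^{a_j-1}}{\Gamma(a_j)}\,\dd\mu
=\int_0^{-\ii r}g(\tau)\frac{\tau^{a-1}}{\Gamma(a)}\,\dd\tau.
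\end{equation}
The formula is usually stated in the real variables $s=\ii\mu$ and $t=\ii\tau$.
Passing to $\mu$ and $\tau$ multiplies both sides by the same factor $\ee^{-\ii\pi a/2}$.

\begin{proposition}\label{prop:simplex}
For $\sigma\in\{0,1\}^d$ and $w\in\mathbb C_+$ one has
\begin{equation*}
I_\sigma(w)=\int_0^{-\ii r}\frac{\tau^{d/2-1}E_\sigma(\tau,n)}{\tau-w}\,\dd\tau.
\end{equation*}
\end{proposition}

\begin{proof}
Insert \eqref{series} into \eqref{I}. As $r<4$, the numerator becomes the integrable function
$\prod_j\mu_j^{-1/2}$ times a power series converging absolutely and uniformly on $S$.
We integrate term by term, using \eqref{dirichlet} with $a_j=\alpha_j+1/2$ and $g(\tau)=(\tau-w)^{-1}$:
\begin{equation*}
I_\sigma(w)=\sum_{\alpha\in\mathbb Z_+^d}\int_0^{-\ii r}\frac{\tau^{d/2-1}}{\tau-w}
\Biggl[\frac{\tau^{|\alpha|}}{\Gamma(|\alpha|+d/2)}\prod_{j=1}^dc_{\sigma_j,\alpha_j}(n_j)\Biggr]\dd\tau.
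\end{equation*}
Since $\Gamma(|\alpha|+d/2)=\Gamma(d/2)(d/2)_{|\alpha|}$, the expression in brackets is
the term of index $\alpha$ in the series \eqref{E} for $E_\sigma(\tau,n)$.
That series converges uniformly for $|\tau|\le r$, so it can be summed under the integral sign.
\end{proof}

\subsection{Branching of a Cauchy integral}

Only an integral in one variable is left.

\begin{lemma}\label{lem:cauchy}
If $f$ is analytic on $\Delta(4)$, then
\begin{equation*}
\int_0^{-\ii r}\frac{\tau^{d/2-1}f(\tau)}{\tau-w}\,\dd\tau\equiv B_d(w)f(w).
\end{equation*}
\end{lemma}

\begin{proof}
Since $B_{d+2}(w)=wB_d(w)$, we can absorb an integer power of $\tau$ into $f$ and assume $d\in\{1,2\}$.
The quotient $(f(\tau)-f(w))/(\tau-w)$ is analytic on $\Delta(4)\times\Delta(4)$,
so its integral against $\tau^{d/2-1}$ is analytic in $w\in\Delta(4)$.
Thus we can also assume $f=1$.

Let $d=2$. Along the path we have $w-\tau\in\mathbb C_+$, so $\log(w-\tau)$ is a primitive of the integrand, and
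\begin{equation*}
\int_0^{-\ii r}\frac{\dd\tau}{\tau-w}=\log(w+\ii r)-\log w\equiv-\log w.
\end{equation*}

Let $d=1$. The integrand is $O(|\tau|^{-3/2})$ at infinity, uniformly in $w\in\Delta(r)$,
so its integral from $-\ii r$ to $-\ii\infty$ is analytic in $w\in\Delta(r)$.
We add this tail, and rotate the ray onto the positive real axis through the fourth quadrant,
which does not contain the pole $w$. Setting $\tau=x^2$ and taking the residue at $x=\sqrt w$, we find
\begin{equation*}
\int_0^{-\ii r}\frac{\tau^{-1/2}}{\tau-w}\,\dd\tau
\equiv\int_0^\infty\frac{\tau^{-1/2}}{\tau-w}\,\dd\tau
=\int_{-\infty}^\infty\frac{\dd x}{x^2-w}=\frac{\ii\pi}{\sqrt w}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Propositions~\ref{prop:deform} and~\ref{prop:simplex},
together with Lemma~\ref{lem:cauchy} for $f=E_\sigma({}\cdot{},n)$, show that
\begin{equation*}
k(w+4q,n)-B_d(w)\sum_{|\sigma|=q}E_\sigma(w,n)
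\end{equation*}
extends analytically from $\Delta(r)\cap\mathbb C_+$ to $\Delta(r)$.
This difference does not depend on $r$, and $r\in(0,4)$ was arbitrary.
By the identity theorem the extensions agree with one another,
and they define the required function $\chi({}\cdot{},n)$ on $\Delta(4)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHY}
Y.~Chen, S.~Huang and X.~Yao,
\emph{Resolvent expansions at all spectral thresholds for three-dimensional discrete Schr\"odinger operators},
arXiv:2610.19845 (2026).

\bibitem{IJ19}
K.~Ito and A.~Jensen,
\emph{Branching form of the resolvent at thresholds for multi-dimensional discrete Laplacians},
J. Funct. Anal. \textbf{277} (2019), 965--993; arXiv:1608.03779.
Theorem numbers refer to the arXiv version.

\bibitem{IJ21}
K.~Ito and A.~Jensen,
\emph{Hypergeometric expression for the resolvent of the discrete Laplacian in low dimensions},
Integral Equations Operator Theory \textbf{93} (2021); arXiv:2004.05866.

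\bibitem{Joyce}
G.~S.~Joyce,
\emph{Singular behaviour of the lattice Green function for the $d$-dimensional hypercubic lattice},
J. Phys. A \textbf{36} (2003), 911--921.

\bibitem{KKV}
A.~I.~Komech, E.~A.~Kopylova and B.~R.~Vainberg,
\emph{On dispersive properties of discrete 2D Schr\"odinger and Klein--Gordon equations},
J. Funct. Anal. \textbf{254} (2008), 2227--2254.

\bibitem{Kopylova}
E.~A.~Kopylova,
\emph{Dispersion estimates for discrete Schr\"odinger and Klein--Gordon equations},
St. Petersburg Math. J. \textbf{21} (2010), 743--760.

\bibitem{Loh11}
Y.~L.~Loh,
\emph{Accurate calculation of Green functions on the $d$-dimensional hypercubic lattice},
J. Phys. A \textbf{44} (2011), 275201; arXiv:1210.6017.

\bibitem{Loh12}
Y.~L.~Loh,
\emph{Accurate calculation of off-diagonal Green functions on anisotropic hypercubic lattices},
arXiv:1211.3368 (2012).

\bibitem{Muskhelishvili}
N.~I.~Muskhelishvili,
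\emph{Singular Integral Equations}, Noordhoff, Groningen, 1953.

\bibitem{NIST}
F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark (eds.),
\emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Pham}
F.~Pham,
\emph{Vanishing homologies and the $n$ variable saddlepoint method},
Proc. Sympos. Pure Math. \textbf{40}, Part~2, Amer. Math. Soc., 1983, 319--333.

\bibitem{ST}
M.~Sebastiani and R.~Thom,
\emph{Un r\'esultat sur la monodromie},
Invent. Math. \textbf{13} (1971), 90--96.

\bibitem{WW}
E.~T.~Whittaker and G.~N.~Watson,
\emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
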